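# Codeword detection in Gaussian noise: exact error exponents and asynchronous capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a channel code of positive rate can be distinguished from Gaussian noise by a detector that does not know the message. We find all achievable pairs of false alarm and miss exponents, for every rate, every power and every ratio between the signal-to-noise ratios of decoder and detector. Optimal codes create a simultaneous bump in mean and variance. The main step is a converse for arbitrary codes, based on a change of measure that treats the part of the codeword already learned differently from the rest. As a consequence we obtain the asynchronous capacity of the Gaussian channel under the expected delay criterion and a running power constraint.

*Keywords:* joint detection and decoding, error exponents, asynchronous communication, bistatic sensing, heterogeneous bump.

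*AMS classification numbers:* Primary 94A24, 62F03; Secondary 60F10, 60G35.

## 1 Introduction

Let $x_1,\dots,x_M\in\mathbb R^n$ be a code with $\|x_j\|^2\le nP$, and let $X$ be drawn uniformly from it. A decoder observes
$$Y=\sqrt c\,X+N',$$
where $c>0$, and must recover the message. A detector observes $Z$ and must test
$$H_0:\ Z=N\qquad\text{against}\qquad H_1:\ Z=X+N. \tag{1}$$
The noise vectors $N,N'$ are standard normal and independent of $X$. The detector knows the code but not the message.

Detection is easiest when the codewords lie close together, while decoding requires them to be spread out. This paper determines the exact trade-off.

Our starting point is the heterogeneous bump model of Enikeeva, Munk and Werner [8], in which a jump $\Delta$ in the mean is accompanied by a jump in the variance. They show that both jumps carry evidence, combine them in the non-central chi-squared statistic $\sum_i(Z_i+b)^2$, and control the averaged likelihood ratio through moments of non-integer order. We apply these ideas to (1). A code must spend part of its power on variance in order to carry information, and it can put the rest into a common mean. We prove that no code does better than this heterogeneous bump.

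### 1.1 Applications

For $c=1$ and $Y=Z$, problem (1) describes a receiver that must decide whether a time slot contains a packet and, if so, decode it [17, 18, 19]. For general $c$ it is the on-off Gaussian model of bistatic sensing and communication. There a radar receiver looks for the echo of a data signal addressed to someone else [1, 5].

A third instance is asynchronous communication [15, 16], where the packet starts at one of exponentially many times. A missed packet then causes an exponentially long wait, so both error exponents matter.

### 1.2 Detailed setting and scope

Logarithms are natural. Fix $0<R\le\frac12\log(1+cP)$. A test $\Phi_n$ has errors $\alpha_n=\mathbb E_0\Phi_n(Z)$ and $\beta_n=\mathbb E_1[1-\Phi_n(Z)]$. It has *exponents* $(e_0,e_1)$ if
$$\alpha_n\le e^{-ne_0+o(n)},\qquad \beta_n\le e^{-ne_1+o(n)}.$$
The pair $(e_0,e_1)$ is *achievable at rate $R$* if such tests exist for codes with $\log M\ge nR-o(n)$ and vanishing average decoding error.

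In the *asynchronous model* we take $c=1$ and $A=\lceil e^{\theta n}\rceil$. The starting time $\nu$ is uniform on $\{1,\dots,A\}$ and independent of the message. The receiver observes
$$Y_t=X(t-\nu+1)+N_t,\qquad t\ge1,$$
where $X(i)=0$ for $i\notin\{1,\dots,n\}$. At a stopping time $\tau\le A+n-1$ it announces a message. As in [16], the rate is measured against the expected delay $D=\mathbb E(\tau-\nu)^+$.

We call $(R,\theta)$ achievable if there are schemes with $M\ge2$, vanishing error probability and $\liminf(\log M)/D\ge R$. Codewords must obey the running power constraint
$$\sum_{i\le k}x_j(i)^2\le kP\qquad(k\le n). \tag{2}$$
A constraint on total energy alone would allow unbounded rates, since all the energy could be spent in a short initial segment. We write $\theta^*(R)$ for the supremum of the achievable $\theta$.

### 1.3 Analytical tools and literature review

**Earlier results.** Wang [17] and Wang, Chandar, Chung and Wornell [18] posed the problem of finding the optimal pairs $(e_0,e_1)$. They solved the case where the miss probability need only tend to zero. For positive miss exponents, [17] introduced clustered spherical codes for the Gaussian channel, and these are the codes we use. Weinberger and Merhav [19] computed the exact exponents of a random coding ensemble over finite alphabets, which does not bound the performance of arbitrary codes. Nazer, Shkel and Draper [12] solved the related Gaussian red alert problem, in which one exponent is optimized.

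In joint sensing and communication, the trade-off is known when the detector knows the message [5, 10]. For the bistatic case, [5] gives inner bounds, and [1] treats the setting where one detection error need not decay exponentially.

Tchamkerten, Chandar and Wornell [16] gave inner and outer bounds on asynchronous capacity for finite alphabets, and these differ in general. The capacity is known when the delay is controlled only with high probability [4, 13].

Revealing the message to the detector gives the bound $\sqrt{e_0}+\sqrt{e_1}\le\sqrt{P/2}$, which ignores the rate. We know of no earlier converse for (1) that is tight when the rate and both exponents are positive.

**Tools.** We use the entropy power inequality as Bergmans [2] did, and the Gaussian Poincaré inequality for information densities as in [14]. We also use the pathwise identity behind Duncan's formula [7], and Gallager's device for fractional moments [9]. Perturbing a Brownian motion by an adapted drift is a standard way to bound Gaussian integrals [3, 11]. The new ingredient is the particular drift (A.3), together with the way it is matched to the entropy power bound.

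### 1.4 Organization

Section 2 summarizes the results, and Section 3 contains the general bounds behind them. Lower bounds on the errors follow in Section 4 and matching constructions in Section 5. Section 6 lists what remains open. The proofs are collected in the appendices.

## 2 Overview of results

Put
$$K=\frac{e^{2R}-1}{c},\qquad \Delta=\sqrt{P-K},\qquad J(\gamma)=\tfrac12\log\bigl(1+K\min\{\gamma,c\}\bigr).$$
Here $K$ is the least variance that supports rate $R$, and $\Delta$ is the mean that the remaining power allows.

For $s\in[0,1]$ we define two numbers $a$ and $\rho$. If $s^2\ge c$, let $a=\rho=s$. Otherwise let $a$ be the unique root in $[s,1]$ of
$$Ka(a-s)+\max\{a,a^2/c\}=1,$$
and let $\rho=\min\{1,c/a\}$. Both are positive and continuous in $(s,K)$, and
$$s\le a\le\rho\le1,\qquad \frac1a-\frac1\rho=K(a-s). \tag{3}$$
Finally, set
$$G(s)=(1-s)J(a\rho)-\tfrac12\log\frac\rho a+\tfrac12sK(a-s),\qquad \Psi(s)=\tfrac12s(1-s)P-G(s). \tag{4}$$
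The term $\frac12s(1-s)P$ is the Chernoff exponent for a known codeword, and $G$ is the price of carrying information. We have $G(0)=G(1)=0$, and $G>0$ in between by (A.6).

**The detection region** (Theorems 4.1 and 5.1). A pair $e_0,e_1>0$ is achievable at rate $R$ if and only if
$$(1-s)e_0+se_1\le\Psi(s)\quad\text{for some }s\in(0,1). \tag{5}$$
In particular, the best exponent of $\alpha_n+\beta_n$ is $\max_s\Psi(s)$.

There are three regimes, shown in Table 1, where $s_c=c-(1-c)/(cK)$. If $c\ge1$, only the first occurs.

| Regime | Range | $G(s)$ |
|---|---|---|
| Energy | $s\le s_c$ | $\frac{1-s}2\log(1+Ka)+\frac12\log a+\frac{s(1-a)}{2a}$ |
| Intermediate | $s_c<s<\sqrt c$ | $(1-s)R-\frac12\log\frac c{a^2}+\frac12sK(a-s)$ |
| Decoding | $s\ge\sqrt c$ | $(1-s)R$ |

*Table 1. The price of carrying information. In the energy regime, $\rho=1$ and $a=\bigl(Ks-1+\sqrt{(Ks-1)^2+4K}\bigr)/(2K)$.*

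In the energy regime the detector does not need the codebook, since a non-central chi-squared test is optimal. In the decoding regime the price is that of a union bound over the messages.

**Asynchronous capacity** (Theorems 4.2 and 5.2). For $c=1$ and $0<R\le\frac12\log(1+P)$,
$$\theta^*(R)=\max_{0\le s\le1}\ \frac{\frac12s(1-s)P}{1+G(s)/(P/2-R)}. \tag{6}$$

For example, take $c=1$, $P=3$ and half a bit per symbol. Then $\max\Psi\approx0.284$ and $\theta^*\approx0.348$. The known-codeword bound for both quantities is $0.375$.

## 3 General methodological results

### 3.1 Lower bounds

In this subsection all codewords have $\|x_j\|^2=nP$ and the ambient dimension is arbitrary. This loses no generality, because we can append a coordinate that decoder and detector ignore. The quantities $K,J,G$ are defined as above for any $R>0$.

Let $B$ be a standard Brownian motion independent of $X$. Define
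$$W_\gamma=\gamma X+B_\gamma,\qquad L_\gamma=\frac1M\sum_je^{\langle x_j,W_\gamma\rangle-\gamma nP/2},\qquad \imath(\gamma)=\langle X,W_\gamma\rangle-\frac{\gamma nP}2-\log L_\gamma .$$
Thus $\imath(\gamma)$ is the information density of the code at signal-to-noise ratio $\gamma$. A decodable code leaks information at every such ratio.

**Lemma 3.1.** *Let $d/n\to\delta\in(0,\infty)$ and $\log M\ge dR-o(n)$. Suppose that a possibly randomized decoder sees only $d$ coordinates of $Y$, and that it outputs $j$ with probability at least $p>0$ whenever $x_j$ is sent. Then*
$$\mathbb P\bigl(\imath(\gamma)\ge n\delta J(\gamma)-\varepsilon n\bigr)\to1\qquad\text{for all }\gamma\in[0,1],\ \varepsilon>0. \tag{7}$$

The next theorem is the core of the paper.

**Theorem 3.2.** *Assume (7). If tests for (1) have exponents $(e_0,e_1)$, then for some $s\in[0,1]$,*
$$(1-s)e_0+se_1\le\tfrac12s(1-s)P-\delta G(s).$$

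A bound on Rényi divergences would not be enough here, because Chernoff's bound need not be tight for an arbitrary code. The proof therefore works path by path.

### 3.2 Upper bounds

A *clustered code* has codewords $x_j=\Delta\mathbf 1+u_j$ with $u_j\perp\mathbf 1$ and $\|u_j\|^2=nK$. Every codeword then has empirical mean $\Delta$ and empirical variance $K$. In a *random* clustered code, the $u_j$ are independent and uniform on this sphere. Let $L$ be the likelihood ratio of (1).

**Theorem 3.3.** *For a random clustered code with $M\le e^{nR}$ and $s\in(0,1)$, the mean of $\mathbb E_0L^s$ over the code is at most $e^{-n\Psi(s)+o(n)}$.*

**Proposition 3.4.** *Let $s\in(0,1)$ lie in the energy regime. Put $v=K/(1+Ka)$, $b=\Delta(1-sv)/v$ and*
$$f(z)=\exp\Bigl(\frac v2\sum_{i=1}^n(z_i+b)^2\Bigr).$$
*Then $\mathbb E f(x+N)^{s-1}$ is the same for every codeword $x$ of a clustered code, and*
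$$\bigl(\mathbb E f(N)^s\bigr)^{1-s}\bigl(\mathbb Ef(x+N)^{s-1}\bigr)^s=e^{-n\Psi(s)}.$$

For $c\ge1$ the shift $b$ tends to $\Delta/K$ as $s\to1$. This limit is the statistic of [8].

## 4 Lower bounds for the error probabilities

The first bound is a strong converse in the decoding error.

**Theorem 4.1.** *Consider codes with $\log M\ge nR-o(n)$ whose average decoding error is bounded away from one. If tests have exponents $e_0,e_1>0$, then (5) holds.*

In the asynchronous model, a short expected delay forces the information into a prefix of the codeword. It also forces the whole codeword to be detectable with both exponents equal to $\theta$.

**Theorem 4.2.** *If $R,\theta>0$ and $(R,\theta)$ is achievable, then $R\le\frac12\log(1+P)$ and $\theta$ is at most the right side of (6).*

## 5 Upper bounds for the error probabilities

**Theorem 5.1.** *Every pair $e_0,e_1>0$ satisfying (5) is achievable at rate $R$ by clustered codes. If $s$ lies in the energy regime, it suffices to compare $\sum_i(Z_i+b)^2$ with a threshold.*

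For the asynchronous model we send a clustered prefix followed by a constant. The constant part prevents long delays on the rare occasions when the prefix is missed.

**Theorem 5.2.** *Let $0<R\le\frac12\log(1+P)$. Then $(R,\theta)$ is achievable for every positive $\theta$ below the right side of (6).*

## 6 Conclusions and future work

**Summary.** Among all codes of a given rate and power, the easiest to detect are those that create a bump in the mean together with the smallest possible bump in the variance. This gives the region (5) and the capacity formula (6).

**Open issues.** The converse relies on the Gaussian structure and does not settle the corresponding problems for general finite-alphabet channels. We also leave open the case of several antennas, and the case where the decoding error must decay at a prescribed exponential rate.

## Appendix A. Proofs of Section 3

### Proof of Lemma 3.1

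Let $q_j$ be the density of $\sqrt\gamma x_j+N$, possibly restricted to some coordinates, and let $q$ be any mixture of the $q_j$. The gradient of $\log(q_j/q)$ is $\sqrt\gamma$ times the difference between $x_j$ and a convex combination of codewords. The Gaussian Poincaré inequality therefore gives
$$\operatorname{Var}_{q_j}\log(q_j/q)\le4\gamma nP. \tag{A.1}$$

Fix $\eta>0$ and let $\mathcal D$ be any set of at least $\eta M$ messages. Let $I'(\gamma)$ be the mutual information between a uniform message from $\mathcal D$ and the decoder's $d$ coordinates at signal-to-noise ratio $\gamma$.

First take $\gamma=c$, and let $q$ be the uniform mixture over $\mathcal D$. Suppose that $\mathrm{KL}(q_j\|q)\le dR-2\varepsilon n$. By (A.1), with $q_j$-probability at least $p/2$ the decoder outputs $j$ and $\log(q_j/q)\le dR-\varepsilon n$. Under $q$, it therefore outputs $j$ with probability at least $(p/2)e^{-dR+\varepsilon n}$. Hence there are at most $(2/p)e^{dR-\varepsilon n}=o(M)$ such messages. Since $I'(c)$ is the average of $\mathrm{KL}(q_j\|q)\ge0$ over $\mathcal D$,
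$$I'(c)\ge dR-o(n). \tag{A.2}$$

For $\gamma=\lambda c$ with $\lambda\le1$, the output is distributed as $\sqrt\lambda$ times the output at ratio $c$, plus independent noise of variance $1-\lambda$. The entropy power inequality in $\mathbb R^d$ [6] yields
$$e^{2I'(\gamma)/d}\ge\lambda e^{2I'(c)/d}+1-\lambda .$$
Together with the monotonicity of $I'$ for $\gamma>c$, this gives $I'(\gamma)\ge n\delta J(\gamma)-o(n)$ for every $\gamma$.

Now let $\mathcal D$ consist of those $j$ with $\mathbb E[\imath(\gamma)\mid X=x_j]<n\delta J(\gamma)-\varepsilon n/2$. The average of these conditional means over $\mathcal D$ is at least $I'(\gamma)$. Indeed, the mixture over $\mathcal D$ minimizes the average divergence, and discarding coordinates can only reduce it. So $|\mathcal D|\ge\eta M$ fails for all large $n$, whatever $\eta$ is. Chebyshev's inequality and (A.1) now give (7). ∎

### Proof of Theorem 3.2

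*Step 1: the information profile.* Let $m_\gamma=\mathbb E[X\mid W_u,\,u\le\gamma]$. The innovation process $\bar B_\gamma=W_\gamma-\int_0^\gamma m_u\,du$ is a Brownian motion in the filtration of $W$. Put
$$F(\gamma)=\frac1{2n}\int_0^\gamma\|X-m_u\|^2du,\qquad H(\gamma)=\frac1{2n}\int_0^\gamma\|m_u\|^2du.$$
Since $dL_\gamma=L_\gamma\langle m_\gamma,dW_\gamma\rangle$, Itô's formula gives
$$\log L_\gamma=\int_0^\gamma\langle m,d\bar B\rangle+nH(\gamma),\qquad \imath(\gamma)=\int_0^\gamma\langle X-m,dB\rangle+nF(\gamma).$$
By definition we also have $\imath(\gamma)+\log L_\gamma=\langle X,B_\gamma\rangle+\gamma nP/2$.

These three martingales have quadratic variation $O(n)$. By Doob's inequality, the following hold in probability, uniformly on $[0,1]$:
$$F-\imath/n\to0,\qquad F(\gamma)+H(\gamma)-\gamma P/2\to0 .$$
As $\|X\|^2=nP$, the second relation also says that $n^{-1}\int_0^\gamma\langle X-m,m\rangle\,du\to0$ uniformly.

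The function $F$ is nondecreasing and $2P$-Lipschitz. Applying (7) on a fine grid shows that, for every $\varepsilon>0$, the event
$$\Omega_n=\{F\ge\delta J-\varepsilon\text{ on }[0,1]\}$$
has probability tending to one.

*Step 2: an observation between the hypotheses.* Fix $s\in[0,1]$. On $[0,a\rho]$ define
$$g(\gamma)=s+(a-s)(1+K\gamma).$$
By (3), $g$ increases from $a$ to $\rho$. As $g$ is affine, $\int g^{-2}d\gamma=a\rho/(a\rho)=1$. Here and below, integrals run over $[0,a\rho]$. Set
$$Z^{(s)}=\int\frac1g\Bigl(d\bar B+\frac{s\,m}g\,d\gamma\Bigr). \tag{A.3}$$
Using $d\bar B=dB+(X-m)\,d\gamma$, we can also write
$$Z^{(s)}=X+\int\frac1g\,(dB+\zeta\,d\gamma),\qquad \zeta=\Bigl(1-\frac1g\Bigr)(X-m)-\frac{1-s}g\,m .$$
Define
$$\ell_0(s)=\int\frac sg\langle m,d\bar B\rangle+\frac12\int\frac{s^2}{g^2}\|m\|^2d\gamma,\qquad \ell_1(s)=\int\langle\zeta,dB\rangle+\frac12\int\|\zeta\|^2d\gamma .$$

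All drifts are bounded, so Girsanov's theorem applies. Under $e^{-\ell_0(s)}\mathbb P$, the vector $Z^{(s)}$ is standard normal. Under $e^{-\ell_1(s)}\mathbb P$, the codeword $X$ is still uniform and $B+\int\zeta$ is a Brownian motion independent of $X$. So $Z^{(s)}$ has the law prescribed by $H_0$ under the first measure, and by $H_1$ under the second.

Writing $1=\Phi_n(Z^{(s)})+\bigl(1-\Phi_n(Z^{(s)})\bigr)$, we obtain for each $\varepsilon>0$
$$\mathbb P\bigl(\ell_0(s)\le n(e_0-\varepsilon),\ \ell_1(s)\le n(e_1-\varepsilon)\bigr)\le e^{n(e_0-\varepsilon)}\alpha_n+e^{n(e_1-\varepsilon)}\beta_n\to0. \tag{A.4}$$

*Step 3: the two costs.* The stochastic integrals in $\ell_0$ and $\ell_1$ have variance $O(n)$. By Step 1 and integration by parts, $\ell_i(s)/n-\varphi_i(s)\to0$ in probability, where
$$\varphi_0(s)=\frac{s^2P}2-\int\frac{s^2}{g^2}\,dF,\qquad \varphi_1(s)=\frac{(1-s)^2P}2+\int\Bigl[\Bigl(1-\frac1g\Bigr)^2-\frac{(1-s)^2}{g^2}\Bigr]dF .$$
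Expanding the squares gives
$$(1-s)\varphi_0(s)+s\varphi_1(s)=\frac{s(1-s)P}2-\int w\,dF,\qquad w=1-s-\Bigl(1-\frac sg\Bigr)^2. \tag{A.5}$$

Since $g$ is nondecreasing with values in $[s,1]$, the weight $w$ is nonincreasing and $s(1-s)\le w\le1$. Integration by parts then shows that, on $\Omega_n$ and for all $s$ at once,
$$\int w\,dF\ge\delta\int w\,dJ-\varepsilon .$$

We next compute $\int w\,dJ$. If $s^2\ge c$, then $g\equiv s$ and $w\equiv1-s$. Otherwise $a\rho\le c$, and (3) gives
$$\int\Bigl(1-\frac sg\Bigr)^2dJ=\frac12\int_a^\rho\frac{g-s}{g^2}\,dg=\frac12\log\frac\rho a-\frac12sK(a-s).$$
In both cases,
$$\int w\,dJ=G(s)\ge s(1-s)J(a\rho). \tag{A.6}$$

*Step 4: the choice of $s$.* Suppose that the conclusion fails. By continuity there is an $\varepsilon>0$ such that
$$(1-s)e_0+se_1\ge\tfrac12s(1-s)P-\delta G(s)+4\varepsilon\qquad\text{for all }s\in[0,1].$$
Put $r_i=e_i-\varphi_i$. On $\Omega_n$, Step 3 gives $(1-s)r_0(s)+sr_1(s)\ge3\varepsilon$ for all $s$.

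We claim that $\min\{r_0(s),r_1(s)\}\ge3\varepsilon$ for some $s$. If the continuous function $r_0-r_1$ has a zero, take that zero. If it is always positive, take $s=1$. If it is always negative, take $s=0$.

Because $F$ is $2P$-Lipschitz and $a$ is bounded away from zero, $\varphi_0$ and $\varphi_1$ have a deterministic modulus of continuity that does not depend on $n$. So there is a fixed finite set $S\subset[0,1]$ such that, on $\Omega_n$, some $s\in S$ satisfies $\min\{r_0(s),r_1(s)\}\ge2\varepsilon$.

By Step 3, the union over $s\in S$ of the events in (A.4) has probability tending to one. This contradicts (A.4). ∎

### Proof of Theorem 3.3

Write
$$L=e^{\Delta\langle\mathbf 1,Z\rangle-n\Delta^2/2}\,L',\qquad L'=\frac1M\sum_je^{\langle u_j,Z\rangle-nK/2}.$$
The two factors are independent under $H_0$, and the first has $s$-th moment $e^{-ns(1-s)\Delta^2/2}$.

Since $s\le\rho\le1$, subadditivity of $t\mapsto t^\rho$ and Jensen's inequality give
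$$\mathbb E_{\rm code}(L')^s\le M^{s/\rho-s}e^{-nsK/2}\bigl(\mathbb E_ue^{\rho\langle u,Z\rangle}\bigr)^{s/\rho}.$$

Put $\gamma=a\rho$, $v=K/(1+K\gamma)$ and $\Lambda=\frac12\log(1+K\gamma)$. Let $\xi$ be centered normal on $\mathbf 1^\perp$ with variance $v$ in each direction. The spherical average of $e^{\rho\langle\cdot,z\rangle}$ increases with the radius. With Cramér's theorem, this gives
$$\mathbb E_ue^{\rho\langle u,z\rangle}\le\frac{\mathbb Ee^{\rho\langle\xi,z\rangle}}{\mathbb P(\|\xi\|^2\ge nK)}=\exp\Bigl(\frac{\rho^2v\|z_\perp\|^2}2+n\Bigl(\frac{K\gamma}2-\Lambda\Bigr)+o(n)\Bigr),$$
where $z_\perp$ is the projection of $z$ onto $\mathbf 1^\perp$.

By (3), $1-s\rho v=(\rho/a)/(1+K\gamma)>0$. Integrating over $Z$, we find that $n^{-1}\log\mathbb E_{\rm code}\mathbb E_0(L')^s$ is at most
$$\Bigl(\frac s\rho-s\Bigr)(R-\Lambda)+(1-s)\Lambda-\frac12\log\frac\rho a+\frac{sK(a-s)}2-\frac{s(1-s)K}2+o(1).$$
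In the three regimes we have, respectively, $\rho=1$ with $\gamma\le c$, then $\gamma=c$, and then $\rho=s$ with $\gamma\ge c$. In each case the first two terms add up to $(1-s)J(\gamma)$. The claim follows from (4) and $\Delta^2+K=P$. ∎

### Proof of Proposition 3.4

The sum $\sum_i(z_i+b)^2$ is non-central chi-squared. Its non-centrality is $nb^2$ for $z=N$, and $n\bigl((\Delta+b)^2+K\bigr)$ for $z=x+N$. The Laplace transform of this law gives
$$\frac1n\log\mathbb Ef(N)^s=-\frac12\log(1-sv)+\frac{svb^2}{2(1-sv)},$$
$$\frac1n\log\mathbb Ef(x+N)^{s-1}=-\frac12\log\bigl(1+(1-s)v\bigr)-\frac{(1-s)v\bigl((\Delta+b)^2+K\bigr)}{2\bigl(1+(1-s)v\bigr)}.$$
By (3) with $\rho=1$, we have $1-sv=1/(a(1+Ka))$ and $1+(1-s)v=1/a$. Moreover, $\Delta+b=\Delta(1+(1-s)v)/v$. Combining the two lines with weights $1-s$ and $s$ yields
$$(1-s)J(a)+\tfrac12\log a-\tfrac12sK(1-a)-\tfrac12s(1-s)\Delta^2=-\Psi(s).\qquad∎$$

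## Appendix B. Proofs of Section 4

### Proof of Theorem 4.1

Suppose that the average probability of correct decoding is at least $2p>0$. Then at least $pM$ messages are decoded correctly with probability at least $p$. Restricting the code to these messages multiplies $\beta_n$ by at most $1/p$.

Apply Lemma 3.1 with $d=n$, and then Theorem 3.2 with $\delta=1$. The resulting $s$ lies in $(0,1)$, because $\Psi(0)=\Psi(1)=0$. ∎

### Proof of Theorem 4.2

Let $\epsilon_n\to0$ be the error probability, and let $\mathbb P_0$ denote pure noise. Fano's inequality gives $\log M=O(n)$, and hence $D=O(n)$. On $\{\tau<\nu\}$ the decision is independent of the message, so $\mathbb P(\tau<\nu)\le2\epsilon_n$.

*A decodable prefix.* Fix $\eta\in(0,1)$, and put $d=\lfloor(1+\eta)D\rfloor+1$ and $R'=R/(1+\eta)$. Let $\mathcal E_{j,t}$ be the event that $t\le\tau<t+d$ and the decision is $j$. Let $\mathbb P_{j,t}$ be the law of the observations when message $j$ starts at time $t$. By Markov's inequality, for large $n$,
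$$\frac1{MA}\sum_{j,t}\mathbb P_{j,t}(\mathcal E_{j,t})\ge\frac\eta{1+\eta}-3\epsilon_n\ge\frac\eta3. \tag{B.1}$$
On the other hand, $\sum_{j,t}\mathbb P_0(\mathcal E_{j,t})\le d$.

Under $\mathbb P_{j,t}$, the log-likelihood ratio of the first $t+d-1$ observations against $\mathbb P_0$ is normal with mean $V/2$ and variance $V$, where $V\le dP$ by (2). For a suitable constant $C$, it exceeds $dP/2+C\sqrt d$ with probability at most $\eta/6$. Therefore
$$\frac\eta6\le\frac d{MA}\,e^{dP/2+C\sqrt d}.$$
In particular, $d$ is of order $n$. Pass to a subsequence with $d/n\to\delta\in(0,\infty)$. Then $\log M\ge dR'-o(n)$ and
$$\theta\le\delta(P/2-R'). \tag{B.2}$$

By (B.1), there is a set $\mathcal D$ of at least $\eta M/6$ messages $j$ with $A^{-1}\sum_t\mathbb P_{j,t}(\mathcal E_{j,t})\ge\eta/6$. A synchronous decoder that sees the first $d$ outputs can simulate $\nu$ and the noise preceding it. If $d>n$, we pad the codewords with zeros. Thus Lemma 3.1 applies to $\mathcal D$ with rate $R'$ and $p=\eta/6$. By (A.2) and (2), we also get $R'\le\frac12\log(1+P)$.

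*A test with both exponents equal to $\theta$.* Let $\mathcal N=\{\tau>A/2\}$. Since $\mathbb P(\tau<\nu)\ge\frac12\mathbb P_0(\mathcal N^c)$, we have $\mathbb P_0(\mathcal N)\ge\frac12$ for large $n$.

Let $\mathbb P_t$ be the average of $\mathbb P_{j,t}$ over $j\in\mathcal D$. For $t\le A/4$, the event $\mathcal N$ entails a delay of at least $A/4$. Hence
$$\sum_{t\le A/4}\mathbb P_t(\mathcal N)\le24D/\eta=O(n).$$
For $t\in\{1,n+1,2n+1,\dots\}$ with $t\le A/4$, define
$$h_t(z)=\mathbb P_0\bigl(\mathcal N\mid(Y_t,\dots,Y_{t+n-1})=z\bigr).$$
These blocks are independent under $\mathbb P_0$, so Bessel's inequality gives $\sum_t\operatorname{Var}_0h_t\le1$. Some $t$ therefore satisfies
$$\operatorname{Var}_0h_t+\mathbb P_t(\mathcal N)=O(n^2/A).$$

For the code $\mathcal D$ in (1), we have $\mathbb E_0h_t\ge\frac12$ and $\mathbb E_1h_t=\mathbb P_t(\mathcal N)$. The test $1\{h_t<\frac14\}$ has $\alpha_n\le16\operatorname{Var}_0h_t$ and $\beta_n\le4\mathbb P_t(\mathcal N)$. Its exponents are thus $(\theta,\theta)$.

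*Conclusion.* Theorem 3.2 gives an $s$ with $\theta\le\frac12s(1-s)P-\delta G(s)$, where $G$ is computed at rate $R'$. Since $G\ge0$, inequality (B.2) yields
$$\theta\Bigl(1+\frac{G(s)}{P/2-R'}\Bigr)\le\tfrac12s(1-s)P .$$
Let $\eta\to0$ and use the joint continuity of $G$ in $s$ and the rate. ∎

## Appendix C. Proofs of Section 5

We use the following form of Chernoff's bound. Let $f>0$, and put $\mu_0=\mathbb E_0f^s$ and $\mu_1=\mathbb E_1f^{s-1}$. The test $1\{f\ge\lambda\}$ has errors at most $\lambda^{-s}\mu_0$ and $\lambda^{1-s}\mu_1$. Choosing $\lambda$ so that the first bound equals $e^{-ne_0}$, we see that
$$\mu_0^{1-s}\mu_1^s\le e^{-n((1-s)e_0+se_1)+o(n)}\quad\Longrightarrow\quad\text{the exponents }(e_0,e_1)\text{ are attained.} \tag{C.1}$$

### Proof of Theorem 5.1

By Shannon's coding theorem for random spherical codes, random clustered codes have vanishing mean decoding error at every rate below $\frac12\log(1+cK)=R$. Let the rate increase to $R$ slowly enough. By Markov's inequality and Theorem 3.3, some realization has both vanishing decoding error and $\mathbb E_0L^s\le e^{-n\Psi(s)+o(n)}$.

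Apply (C.1) with $f=L$, for which $\mu_0=\mu_1=\mathbb E_0L^s$. In the energy regime, we may take $f$ from Proposition 3.4 instead. ∎

### Proof of Theorem 5.2

Put $Q=P/2-R>0$. For the codes just constructed, the inequalities of Jensen and Fano give
$$n\Psi(s)-o(n)\le-\log\mathbb E_1L^{s-1}\le(1-s)\bigl(nP/2-I(X;Z)\bigr)\le nQ+o(n).$$
Thus $\Psi\le Q$, which means that the right side of (6) is at most $Q$. We can therefore choose $s\in(0,1)$, $\delta<1$ and $\theta'$ with
$$\theta<\delta Q,\qquad \theta<\theta'<\tfrac12s(1-s)P-\delta G(s). \tag{C.2}$$

*The code.* Let $d=\lfloor\delta n\rfloor$, $0<R_1<R$ and $M=\lceil e^{dR_1}\rceil$. Codeword $j$ consists of three parts:

1. a run of $\lceil n^{2/3}\rceil$ zeros;
2. a random clustered word $\Delta\mathbf 1+u_j$ of length $d$;
3. the constant $\sqrt P$ until the end.

Represent $u_j$ as a centered and normalized Gaussian vector. By Kolmogorov's inequality, the partial energies of the clustered word differ from $kP$ by $O_{\mathbb P}(\sqrt n)$, uniformly in $k$. The initial zeros then ensure (2) with probability tending to one.

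*The main rule.* Let $y$ be the last $d$ observations and $\bar y$ their mean. For a small $\varepsilon>0$, stop and announce $j$ as soon as
$$\bar y\ge\Delta-\varepsilon,\qquad\langle u_j,y\rangle\ge d(K-\varepsilon),\qquad\|y-\bar y\mathbf 1\|^2\le d(1+K+\varepsilon).$$
When the window is aligned with the clustered word, the true message passes with probability tending to one.

In a window of pure noise the first two conditions are independent. A given $j$ passes with probability at most $e^{-d(P/2-O(\varepsilon))}$. By (C.2), the union bound over messages and windows tends to zero.

At most $d$ further windows occur up to the time of alignment. In each of them, a wrong $u_j$ is independent of $y$. To pass, it must lie in a spherical cap whose angle has squared cosine at least $(K-\varepsilon)^2/(K(1+K+\varepsilon))$. This has probability at most $e^{-d(R-O(\varepsilon))+o(d)}$. Since $R_1<R$, this union bound also tends to zero.

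*The backup rule.* For a window of length $n$, take the function $f$ of Proposition 3.4 on the positions of the clustered word. Multiply it by $\exp(\sqrt P\sum z_i)$, where the sum runs over the constant part. For every codeword, the product then satisfies
$$\mu_0^{1-s}\mu_1^s=\exp\bigl(-n[\tfrac12s(1-s)P-\delta G(s)]+o(n)\bigr).$$
By (C.1) and (C.2), there is a test with both errors at most $e^{-\theta'n}$ for large $n$.

Apply this test at every time $t\ge n$. If it rejects, stop at time $t+n$ with an arbitrary decision, unless the main rule stops first. In any case, stop by time $A+n-1$.

A rejection before $\nu$ has probability at most $Ae^{-\theta'n}\to0$. A later rejection cannot take effect before the main rule has seen its aligned window. Hence the error probability tends to zero, and
$$D\le d+o(n)+2n\cdot o(1)+(A+n)e^{-\theta'n}=d+o(n).$$

Fix a realization of the code with these properties and with only a vanishing fraction of words violating (2), and discard those words. This achieves $(R_1,\theta)$. A diagonal argument with $R_1\uparrow R$ completes the proof. ∎
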